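\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem*{thm1}{Theorem 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{assu}{Assumption}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Sone}{\mathbf{S}^1}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\diam}{diam}

\title{Cubic parabolic basins are Jordan domains:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Roesch's theorem that, for a cubic polynomial, the immediate basins of a fixed point of multiplier $1$ are Jordan domains. One invariant arc defines the puzzle, a lemma on binary words replaces the tableaux, and the Poisson formula takes care of the periodic points.
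\end{abstract}

\section{Introduction and basic properties}

A cubic polynomial with a fixed point of multiplier $1$ is affinely conjugate to some $f(z)=z+az^2+z^3$, $a\in\C$. The immediate basin of $0$ has one component if $a\neq0$ and two if $a=0$. We give a new proof of the following result of Roesch~\cite{Ro2}.

\begin{thm1}
For every $a\in\C$, each component of the immediate basin of $0$ is bounded by a Jordan curve.
\end{thm1}

The proof in~\cite{Ro2} constructs periodic accesses in the basin, selects for each point a puzzle from an infinite family, and applies Yoccoz's theorem in the form given in~\cite{Ro1}. It also needs a study of wakes, of renormalizations and, following Kiwi~\cite{Ki}, of an external circle map. Roesch and Yin~\cite{RY} extended the theorem to all degrees by adding the enhanced nest and the Kahn--Lyubich covering lemma. The argument below uses none of these. Apart from textbook material, it quotes only the three facts listed in Proposition~\ref{p:classical}.

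Several of its ideas are borrowed. Puzzles, and the divergence of a series of moduli because each annulus has two children, are due to Branner--Hubbard and Yoccoz (see~\cite{BH,Mi2}). Lemma~\ref{l:words} is a version of their count, proved here from scratch. Our partition is close to the one that defines itineraries in~\cite{Ro2}, and inside the basin it is the coding of Petersen and Roesch~\cite{PR}. The simplification comes from two points. First, this partition can itself serve as the puzzle, and the count then becomes a statement about the suffixes of one word. Second, at a periodic point it suffices to control the pieces that branch off its nest, so the nest itself is never examined.

Section~\ref{s:puzzle} defines the puzzle and section~\ref{s:words} contains the lemma on words. We estimate the pieces in section~\ref{s:shrink} and prove Theorem~1 in section~\ref{s:boundary}.

\medskip
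For background we refer to~\cite{Mi1}. Write $K(f)$ for the filled Julia set and $J(f)$ for the Julia set, and fix a component $B$ of the immediate basin of $0$. It is a bounded, simply connected Fatou component on which $f^n\to0$ locally uniformly. It contains a critical point, so $f\colon B\to B$ has degree two or three.

\begin{prop}[classical]\label{p:classical}\leavevmode
\begin{enumerate}
\item If all finite critical points of a polynomial are attracted to a parabolic cycle, its Julia set is connected and locally connected {\rm(\cite[Expos\'e X]{DH}, \cite{TY})}.
\item If $f\colon B\to B$ has degree two, there is a conformal isomorphism $\psi\colon\D\to B$ with
\[ f\circ\psi=\psi\circ g,\qquad g(z)=\frac{3z^2+1}{z^2+3} \]
{\rm(\cite[Expos\'e IX]{DH}; see also \cite[\S2.1]{RY})}.
\item Every parabolic periodic point of a polynomial is the landing point of a smooth periodic external ray {\rm(\cite[Theorem 18.11]{Mi1} if the Julia set is connected, \cite{LP,PZ} otherwise)}.
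\end{enumerate}
\end{prop}

If $f\colon B\to B$ has degree three, then $B$ is completely invariant and contains both critical points, so $\partial B=J(f)$ is locally connected by (1). Until the last step of the proof we therefore work under the following hypothesis.

\begin{assu}
The map $f\colon B\to B$ has degree two.
\end{assu}

The critical point in $B$ is $c_0=\psi(0)$. Call $c$ the other one. We assume nothing about the orbit of $c$, and $a=0$ is allowed.

The arc $\ell=\psi([\frac13,1))$ starts at $f(c_0)$ and satisfies $f(\ell)\subset\ell$. It is the union of the forward images of a compact subarc, so it lands at $0$. Let $R$ be a smooth periodic ray landing at $0$. The map $f$ preserves the cyclic order at $0$ of $\ell$ and the rays in the cycle of $R$, and it fixes the germ of $\ell$. Hence $f(R)=R$, and
\[ L=\ell\cup\{0\}\cup R \]
is an arc from $f(c_0)$ to infinity with $f(L)\subset L$.

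\section{A binary puzzle.}\label{s:puzzle}

Words are written with the letters $0$ and $1$. We denote by $|u|$ the length of $u$ and by $x|n$ the prefix $x_1\cdots x_n$ of $x$. A \emph{block} is a finite string of consecutive letters. A word is \emph{constant} if it does not use both letters, and \emph{periodic} if it has the form $s^\infty=sss\cdots$.

Let $D_0$ and $D_1$ be the open upper and lower halves of $\D$. The map $g$ sends each of them conformally onto $D_\emptyset=\D\setminus[\frac13,1)$, which contains both. For a non-empty finite word $u$ put
\[ D_u=\{z\in\D\mid g^{j-1}(z)\in D_{u_j}\text{ for }1\le j\le|u|\}. \]
For instance $D_{00},D_{01},D_{10},D_{11}$ are the four quadrants, in counterclockwise order. Set $B_u=\psi(D_u)$. Then $f^{|u|}\colon B_u\to B_\emptyset$ has a conformal inverse $h_u$, and $h_u(B_v)=B_{uv}$.

Let $\Delta$ be the disk bounded by a high equipotential, so that $K(f)\subset f^{-1}(\ol\Delta)\subset\Delta$. The slit disk $U=\Delta\setminus L$ is simply connected and $f^{-1}(U)\subset U$.

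\begin{dfn}
The \emph{piece} $P_u$ is the component of $f^{-|u|}(U)$ that contains $B_u$.
\end{dfn}

Pieces are simply connected by the maximum principle. We have $P_{uv}\subset P_u$, and $f^{|u|}\colon P_{uv}\to P_v$ is proper. Since $P_\emptyset=U$, every piece meets the basin of infinity.

\begin{lem}\label{l:pieces}
Distinct words of the same length have disjoint pieces. If $y$ is not constant, then $\ol{P_{uy}}\subset P_u$ for every $u$.
\end{lem}

\begin{proof}
For $0\le k\le3$, the radius $\psi(i^k[0,1))$ lies in $f^{-2}(L)$ and $f^2$ tends to $0$ along it. So it lands at a point $z_k$ of the finite set $f^{-2}(0)$. We have $z_0=f(z_2)=0$ and $f(z_1)=f(z_3)=z_2$. Continue each radius to infinity by a lift of $R$ under $f^2$, taking $R$ itself for $k=0$ and a lift under $f$ for $k=2$. This gives four arcs $C_0,\dots,C_3$ in $f^{-2}(L)$, with $L\subset C_0\setminus\{c_0\}$ and $C_0\cup C_2\subset f^{-1}(L)$.

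These arcs meet only at $c_0$. Otherwise $f^{-2}(L)$ would contain a Jordan curve, and $f^2$ would map its interior onto a bounded open set with boundary in the arc $L$, which is impossible. So they cut the plane into four open sectors $S_{00},S_{01},S_{10},S_{11}$, bounded respectively by $C_0\cup C_1$, $C_1\cup C_2$, $C_2\cup C_3$ and $C_3\cup C_0$. The piece $P_{ij}$ avoids the arcs and contains $B_{ij}$, hence $P_{ij}\subset S_{ij}$.

In the same way $C_0\cup C_2$ separates $P_0$ from $P_1$. As $f^{j-1}(P_u)\subset P_{u_j}$, the first assertion follows.

The closed set $T=\ol{S_{01}}\cup\ol{S_{10}}$ misses $L$, so $\ol{P_{01}}\cup\ol{P_{10}}\subset T\cap f^{-2}(\ol\Delta)\subset U$. A non-constant word $y$ has a prefix $ve$ with $e\in\{01,10\}$. The connected set $\ol{P_{uve}}$ is mapped by $f^{|uv|}$ into $\ol{P_e}\subset U$, so it lies in $P_{uv}$. Thus $\ol{P_{uy}}\subset P_{uv}\subset P_u$.
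\end{proof}

\section{The critical word.}\label{s:words}

\begin{dfn}
A non-empty finite word $u$ is \emph{critical} if $c\in P_u$. For any finite word $u$, let $b(u)$ be the number of its critical suffixes, $u$ itself included.
\end{dfn}

By Lemma~\ref{l:pieces}, the critical words are the non-empty finite prefixes of a single word $w$, which may be empty, finite or infinite. For a letter $\epsilon$, the piece $P_{\epsilon u}$ does not contain $c_0$, because $f(c_0)\in L$. By the Riemann--Hurwitz formula, $f\colon P_{\epsilon u}\to P_u$ has degree two if $\epsilon u$ is critical and degree one otherwise. Therefore
\begin{equation}\label{e:degree}
\deg\bigl(f^{|u|}\colon P_u\to U\bigr)=2^{b(u)}.
\end{equation}

\begin{lem}\label{l:words}
Suppose that $w$ is not periodic. If the infinite word $x$ is not eventually constant, then
\[ \sum_{n\,:\;x_{n-1}\ne x_n}2^{-b(x|n)}=\infty. \]
\end{lem}

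\begin{proof}
We may assume that $b(x|n)$ is unbounded. The longest critical suffix $u$ of $x|n$ satisfies $b(u)=b(x|n)$. So $x$ contains prefixes $u$ of $w$ with $b(u)$ arbitrarily large. Each critical suffix of $u$ of length at least $j$ begins with $w|j$, so $w|j$ occurs at least $b(u)-j$ times in $u$. Hence $w$ is infinite, and every critical word occurs in $x$ and occurs infinitely often in $w$.

Say that a critical word $u'$ is a \emph{child} of $u$ if $u$ is its longest proper critical suffix. (This is Yoccoz's $\tau$-function.) Then $b(u')=b(u)+1$. The descendants of a critical word $u$ are the longer critical words that end with $u$, so there are infinitely many.

\emph{Every critical word $u$ has at least two children.} Suppose that $us$ is its only child. Then every descendant of $u$ ends with $us$, and deleting the final $s$ leaves $u$ or another descendant. By induction all descendants have the form $us^j$, so $w=us^\infty$. Since $us$ ends with $u$, we can write $us=s'u$. Then $w=s'w$ is periodic, a contradiction.

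Thus $u$ has at least $2^k$ descendants of generation $k$, each with $b=b(u)+k$, and the sum of $2^{-b}$ over its descendants diverges. As $w$ is not constant, we can choose $u$ ending with $01$ or $10$. For a descendant $u'$, let $x|n$ be the shortest prefix of $x$ that ends with $u'$. Then $x_{n-1}\ne x_n$. Moreover $u'$ is the longest critical suffix of $x|n$, since a longer one would begin with an earlier occurrence of $u'$. So $u'\mapsto n$ is injective and $b(x|n)=b(u')$.
\end{proof}

\section{Shrinking of the pieces.}\label{s:shrink}

We start with a form of Fatou's lemma on inverse branches.

\begin{lem}\label{l:fatou}
Let $V$ be a bounded domain and $O\subset V\cap B$ a non-empty open set. Let $H_k\colon V\to\C$ be holomorphic, with $H_k(O)\subset B$, $f^{n_k}\circ H_k=\mathrm{id}$ and $n_k\to\infty$. Then $\diam H_k(X)\to0$ for every compact $X\subset V$.
\end{lem}

\begin{proof}
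The $H_k$ are uniformly bounded. Let $H$ be the limit of a subsequence. If $z\in O$ and $H(z)\in B$, then $z=f^{n_k}(H_k(z))$ tends to $0$ along this subsequence, which is absurd. So $H(O)\subset\partial B$. As $\partial B$ has no interior, $H$ is constant.
\end{proof}

This is all that is needed when $w$ is periodic.

\begin{lem}\label{l:periodic}
Suppose that $w$ is periodic, of least period $p$. Let $y$ be a word of length $p+1$ with $y_1\ne y_{p+1}$. Then $\diam B_{vy}\to0$ as $|v|\to\infty$.
\end{lem}

\begin{proof}
Let $Z$ be the closure of the union of the orbits of $f(c_0)$ and $f(c)$. We show that $Z$ lies in the unbounded component of $\C\setminus\ol{B_y}$. The continuum $\ol{B_y}$ then has a bounded simply connected neighbourhood $V$ disjoint from $Z$. Each $h_v|_{B_y}$ extends to an inverse branch of $f^{|v|}$ on $V$, and Lemma~\ref{l:fatou} concludes.

The orbit of $f(c_0)$ lies in the closed set $L$, and $f^k(c)\in P_{w_{k+1}\cdots w_{k+n}}$ for all $k$ and $n$.

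If $p\ge2$, no block of $w$ of length $p$ is constant. Take $n=2p+1$. By Lemma~\ref{l:pieces}, the closure of the orbit of $c$ is covered by the pieces $P_{y'}$, where $y'$ runs over the blocks of $w$ of length $p+1$. None of these blocks is $y$. So $L$ and each $P_{y'}$ is a connected set that misses $\ol{B_y}$ and meets the basin of infinity. The claim follows.

If $p=1$, say $w=0^\infty$, the other case being symmetric. We use the notation of the proof of Lemma~\ref{l:pieces}. Here $y\in\{01,10\}$, so $\ol{B_y}\subset T$. The set $\C\setminus T$ is connected and unbounded. It contains $L$ and $S_{00}$, hence both orbits. It remains to see that it contains every limit point $z$ of the orbit of $c$. Both $z$ and $f(z)$ lie in $\ol{S_{00}}$. Also $z\in K(f)\setminus B$, since an orbit that enters $B$ tends to $0$. If $z$ were in $T$, it would lie on $T\cap\ol{S_{00}}=C_1$, so $z=z_1$. But $f(z_1)=z_2\notin\ol{S_{00}}$.
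\end{proof}

Let $P$ be a bounded simply connected domain and $Q$ a domain with $\ol Q\subset P$. Denote by $\md(P,Q)$ the modulus of the annulus between $\partial P$ and the outer boundary of $Q$. Its reciprocal is the infimum of the Dirichlet integrals of the compactly supported functions on $P$ that equal $1$ on $Q$. Composing with a proper holomorphic map multiplies these integrals by the degree. So \eqref{e:degree} gives, for every non-constant word $y$,
\begin{equation}\label{e:modulus}
\md(P_u,P_{uy})\ge2^{-b(u)}\md(U,P_y).
\end{equation}

\begin{prop}\label{p:aperiodic}
If the infinite word $x$ is not eventually periodic, then $\diam B_{x|n}\to0$.
\end{prop}

\begin{proof}
The sets $B_{x|n}$ decrease, so a subsequence suffices. If $w$ is periodic of least period $p$, then $x_{n-p}\ne x_n$ for infinitely many $n$, and Lemma~\ref{l:periodic} applies.

Suppose that $w$ is not periodic. Only finitely many constant words are critical, so $b$ is bounded on constant words. A non-constant word $y$ begins with $0^j01$ or $1^j10$ for some $j\ge0$. In the first case
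\[ \md(U,P_y)\ge\md(P_{0^j},P_{0^j01})\ge2^{-b(0^j)}\md(U,P_{01}), \]
and the second case is the same. Hence there is $\mu>0$ with $\md(U,P_y)\ge\mu$ for all non-constant $y$.

Let $n_1<n_2<\cdots$ be the indices $n$ with $x_{n-1}\ne x_n$. The block $x_{n_i+1}\cdots x_{n_{i+2}}$ is not constant, so by \eqref{e:modulus}
\[ \md\bigl(P_{x|n_i},P_{x|n_{i+2}}\bigr)\ge\mu\,2^{-b(x|n_i)}. \]
By Lemma~\ref{l:words}, the sum of these moduli diverges over the even $i$ or over the odd $i$. The corresponding annuli are disjoint and nested, so $\diam P_{x|n}\to0$ by the Gr\"otzsch inequality \cite[Appendix B]{Mi1}.
\end{proof}

Along a periodic word the pieces need not shrink: they may contain part of a petal, or a small Julia set. We look instead at those that branch off. Let $x^{(n)}$ be the word $x|n$ with its last letter changed.

\begin{prop}\label{p:branch}
If $x$ is periodic, of least period $p$, then
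\[ \delta_n=\sup\bigl\{|f^p(z)-z| \;:\; z\in B_{x^{(n)}}\bigr\}\longrightarrow0. \]
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{The diameter of $B_{x^{(n)}}$ tends to $0$.}
For $n>p$, the last $p+1$ letters of $x^{(n)}$ form a word $y$ with $y_1\ne y_{p+1}$. If $w$ is one of the $p$ shifts of $x$, apply Lemma~\ref{l:periodic}. Otherwise there is $N$ such that no block of $x$ longer than $N$ is critical. For large $n$ write $x^{(n)}=vuy$ with $|u|=N$. Then $b(vu)=b(u)$, so $f^{|v|}\colon P_{vu}\to P_u$ has degree one. Its inverse agrees with $h_v$ on $B_u$, and $\ol{B_{uy}}\subset P_u$ by Lemma~\ref{l:pieces}. There are finitely many pairs $(u,y)$, and Lemma~\ref{l:fatou} applies to each.

\smallskip\noindent
\textbf{Step 2.} \emph{The distance from $B_{x^{(n)}}$ to $f^p(B_{x^{(n)}})=B_{x^{(n-p)}}$ tends to $0$.}
Put $s=x|p$ and write $x^{(n)}=s^{k+1}t$ with $1\le|t|\le p$. For each of the $p$ possible words $t$, fix $z\in B_{st}$ and $z'\in B_t$. The two sets contain $h_{s^k}(z)$ and $h_{s^k}(z')$ respectively. The distance between these points tends to $0$ by Lemma~\ref{l:fatou} with $V=O=B_\emptyset$.

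\smallskip
The two steps together give $\delta_n\to0$.
\end{proof}

\section{The boundary of $B$.}\label{s:boundary}

On $\Sone$ we have $|g'(z)|=16/|z^2+3|^2$, which exceeds $1$ except at $\pm1$. So $g|_{\Sone}$ is topologically conjugate to angle doubling, by a map that preserves the upper and the lower half-circle. If the orbit of $\zeta\in\Sone$ avoids $1$, its \emph{itinerary} $x$ has $x_j=0$ or $1$ according as $g^{j-1}(\zeta)$ lies in the upper or the lower half-circle. This is the binary expansion of the corresponding angle. By continuity, each $D_{x|n}$ contains all points of $\D$ close enough to $\zeta$.

\begin{prop}\label{p:extension}
The map $\psi$ extends continuously to $\ol\D$.
\end{prop}

\begin{proof}
Let $E(\zeta)$ be the set of limit values of $\psi(z)$ as $z\to\zeta\in\Sone$. It is compact and connected, and $f(E(\zeta))\subset E(g(\zeta))$. We must show that it is a point.

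If $\zeta$ is not eventually periodic, neither is its itinerary $x$. Since $E(\zeta)\subset\ol{B_{x|n}}$ for all $n$, Proposition~\ref{p:aperiodic} applies.

Let $\zeta$ have period $p$, and consider the bounded holomorphic function
\[ F=f^p\circ\psi-\psi. \]
By the first case, $F$ has a limit $F(\zeta')$ at each $\zeta'\in\Sone$ outside the countable set of eventually periodic points. It is therefore the Poisson integral of these limits. Let such a point $\zeta'$ tend to $\zeta$. Its itinerary begins with $x^{(n)}$, where $n\to\infty$ and $x$ is the itinerary of $\zeta$. (If $\zeta=1$, take $x=0^\infty$ or $1^\infty$ according to the side on which $\zeta'$ lies.) So $|F(\zeta')|\le\delta_n\to0$ by Proposition~\ref{p:branch}. The Poisson formula now gives $F(z)\to0$ as $z\to\zeta$ in $\D$. Hence $E(\zeta)$ consists of fixed points of $f^p$. Being finite and connected, it is a point.

Finally, if $g^k(\zeta)$ is periodic, the connected set $E(\zeta)$ lies in the finite set $f^{-k}(E(g^k(\zeta)))$, so it is a point.
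\end{proof}

\begin{proof}[Proof of Theorem 1]
We drop Assumption~1. A Riemann map $\psi\colon\D\to B$ extends continuously to $\ol\D$: in degree two by Proposition~\ref{p:extension}, and in degree three by Proposition~\ref{p:classical}(1) and Carath\'eodory's theorem. Injectivity on $\Sone$ follows from the usual argument. Suppose that $\psi(\zeta)=\psi(\zeta')=q$ with $\zeta\ne\zeta'$. The images of the two radii form a Jordan curve in $K(f)$. By the maximum principle its interior $\Omega$ lies in the Fatou set, so $\ol\Omega\cap J(f)=\{q\}$. One of the two sectors of $\D$ between the radii is mapped into $\Omega$, so $\psi$ equals $q$ on an arc of $\Sone$. By Schwarz reflection $\psi$ is constant, which is absurd. Thus $\partial B=\psi(\Sone)$ is a Jordan curve.
\end{proof}

Since $f\circ\psi=\psi\circ g$ persists on $\Sone$, we also recover the description of the boundary dynamics given in~\cite{Ro2}.

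\begin{crr}
Under Assumption~1, the map $f|_{\partial B}$ is topologically conjugate to $z\mapsto z^2$ on $\Sone$.
\end{crr}

\end{document}
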